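# Sharp relaxation rates for particles interacting through their distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Malrieu proved that rank-based Brownian particles with a uniformly convex flux, started from a symmetric law, relax in χ² at a rate independent of their number n. We remove the symmetry assumption and find the optimal constant in their theorem for every n. We then remove convexity. The spectral gap converges, as n→∞, to the Poincaré gap of the viscous shock profile, and we characterize the fluxes for which it stays bounded below. For these fluxes, assuming a Lipschitz derivative, we prove propagation of chaos uniformly in time at the optimal rate n^{-1/2}.

## 1. Introduction

### Setting

Let $n\ge2$ and $a_1,\dots,a_n\in\mathbb R$. Put $\beta_k=-(a_1+\dots+a_k)$, and assume throughout that
$$\beta_0=\beta_n=0,\qquad \beta_k>0\quad(0<k<n).$$
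For $x\in\mathbb R^n$, let $y_1\le\dots\le y_n$ be the ordered coordinates, $z_k=y_{k+1}-y_k$ the spacings, and $\bar x$ the mean. Set
$$V(x)=\sum_k a_ky_k=\sum_k\beta_kz_k,\qquad dX_t=\sqrt2\,dB_t-\nabla V(X_t)\,dt .$$
The particle of rank $k$ has drift $-a_k$. We write $L=\Delta-\nabla V\cdot\nabla$ for the generator and $P_t$ for the semigroup.

We identify functions on $H=\{\bar x=0\}$ with functions on $\mathbb R^n$ invariant under translation along $(1,\dots,1)$. The projection of $X$ on $H$ is reversible for the probability measure $\mu=\mu_n\propto e^{-V}dx$. Its Dirichlet form is $\mathcal E(f)=\int|\nabla f|^2d\mu$, with domain $H^1(\mu)$. Under $\mu$ the $z_k$ are independent exponential variables with rates $\beta_k$ [PP]. We write $\|\cdot\|$ for the norm of $L^2(\mu)$.

The spectral gap is
$$\lambda=\lambda_n=\inf_f\ \mathcal E(f)/\operatorname{Var}_\mu f .$$
Let $\lambda^{\rm sym}$ be the same infimum over permutation-symmetric $f$. This is the gap of the ordered system.

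The *mean-field* case is $a_k=n\big(A(k/n)-A((k-1)/n)\big)$, where
$$A\in C^1[0,1],\qquad A(0)=A(1)=0,\qquad A<0\text{ on }(0,1).\tag{S}$$
Then $\beta_k=-nA(k/n)$, and the system approximates the conservation law
$$\partial_tF_t=\partial_{xx}F_t+\partial_xA(F_t).$$
The stationary profile $F$ solves $F'=-A(F)$ with $F(0)=1/2$, and $\rho=F'$ is a probability density. Following [JM], we say that **(H)** holds if (S) holds and $A'(0)<0<A'(1)$. We call $A$ *$\alpha$-convex* if $A'(v)-A'(u)\ge\alpha(v-u)$ for $u\le v$, with $\alpha>0$.

The system with noise $\sigma\,dB$ reduces to ours through $X_t\mapsto 2\sigma^{-2}X_{\sigma^2t/2}$. For that system, consider the χ²-divergence of the projected law from equilibrium. The best exponent $\Lambda_n$ such that
$$\chi^2(t)\le e^{-\Lambda_nt}\chi^2(0)\tag{1}$$
for all initial laws is $\Lambda_n=4\lambda_n/\sigma^2$.

### Previous results

* The main theorem of Jourdain and Malrieu [JM, Theorem 2.12] gives (1) with exponent $\alpha^2/(1728\sigma^2)$, for $\alpha$-convex $A$ and symmetric initial laws.
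* For general drifts, Ichiba, Pal and Shkolnikov [IPS] bound $\lambda^{\rm sym}$ below by a constant times $n^{-2}\min_k\beta_k^2$. Banerjee and Budhiraja [BB] give Wasserstein rates that depend on the dimension.
* For quadratic $A$, Le Doussal [LD] obtains the decay rate through a mapping to the attractive delta Bose gas.
* For convex $A$, the measure $\mu_n$ is log-concave. The recent proof of the Kannan–Lovász–Simonovits conjecture [BKL], combined with moment bounds such as those of Reygner [R], then gives $\inf_n\lambda_n>0$. This route loses a constant factor and requires convexity.
* Propagation of chaos at rate $n^{-1/2}$ is known on bounded time intervals [JM, KS, BJ]. The lack of uniformity in time is pointed out in [JM] and [R]. For strictly convex $A$, [R] proves that $\mu_n$ is chaotic, without a rate.

### New results

Let $D=\{x\in H:x_1<x_2\}$, and define
$$\lambda^D=\inf_{h\in C_c^\infty(D)}\frac{\mathcal E(h)}{\|h\|^2},\qquad 
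\kappa=\min_{v_0=v_n=0}\frac{\sum_{k=1}^n(v_k-v_{k-1})^2}{\sum_{k=1}^{n-1}v_k^2/\beta_k^2}.$$

**Theorem 1 (labels do not slow relaxation).** For every $n$ and every admissible $(a_k)$,
$$\lambda=\lambda^{\rm sym}=\lambda^D .$$
Moreover,
$$\frac\kappa4\le\lambda\le\kappa,\qquad \lambda\le\frac{n}{4(n-1)}\min(a_1^2,a_n^2).\tag2$$

**Theorem 2 (the optimal constant).** If $a_{k+1}-a_k\ge\delta>0$ for all $k$, then
$$\lambda\ge\frac{\delta^2n(n-1)}{16},$$
with equality when all increments equal $\delta$. In particular, if $A$ is $\alpha$-convex, then (1) holds for all initial laws, and
$$\Lambda_n\ge\frac{\alpha^2}{4\sigma^2}\Big(1-\frac1n\Big).$$
For $A(u)=\frac\alpha2u(u-1)$ this is an equality for every $n$.

This multiplies the exponent of [JM] by $432(1-1/n)$, and no further improvement is possible under their hypothesis.

**Theorem 3 (general flux).** Under (S),
$$\lim_{n\to\infty}\lambda_n=\lambda_\infty:=\inf_{g\in C_c^\infty(\mathbb R)}\frac{\int g'^2\rho}{\operatorname{Var}_\rho g}.$$
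Also $\lambda_n\ge c_A^2/16$ for every $n$, where $c_A=\inf_{0<u<1}|A(u)|/\min(u,1-u)$. One has $\inf_n\lambda_n>0$ if and only if (H) holds.

For product initial laws, $\chi^2(0)$ is typically exponentially large in $n$, or infinite. The last theorem gives estimates without this defect. Let $X_0$ have law $m^{\otimes n}$, where $m$ is centred. Let $m_t$, with distribution function $F_t$, be the law at time $t$ of the nonlinear process
$$d\xi_t=\sqrt2\,dB_t-A'(F_t(\xi_t))\,dt,\qquad \xi_0\sim m.\tag3$$
By [JM, Theorem 1.1], this equation has a unique weak solution, $m_t$ is centred, and $m_t$ has a density for $t>0$. Let
$$\pi(x)=\frac1n\sum_i\delta_{x_i-\bar x}.$$
Centring is necessary because $\bar X_t$ is a Brownian motion.

**Theorem 4 (uniformity in time and in $n$).** Assume (H). The constants $C,c>0$ below do not depend on $n$ or $t$.

(a) If $A'$ is Lipschitz and $m$ has a finite moment of some order $q>2$, then
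$$\sup_{t\ge0}\ \mathbb E\,W_1(\pi(X_t),m_t)\le \frac C{\sqrt n}.$$

(b) If $m$ has a finite exponential moment, then for every functional $\Psi$ that is 1-Lipschitz for $W_1$,
$$\Big|\mathbb E\,\Psi(\pi(X_t))-\int\Psi\circ\pi\,d\mu_n\Big|\le Ce^{-ct}.$$

The order $n^{-1/2}$ is optimal already at $t=0$: take $m$ Gaussian and apply the central limit theorem with the test function $\cos$.

**Sources of ideas.** The inequality $\lambda^{\rm sym}\ge\kappa/4$ is the tensorization argument of [JM]. Comparing symmetry classes of the spectrum is in the spirit of Lieb–Mattis [LM] and Barthe–Cordero-Erausquin [BC]. Lemma 5 is related to the random-walk description of the derivative of the reflected system in [BBr]. Section 3 uses Barta's classical supersolution method. The concave correction in Lemma 6 is in the style of Eberle [E].

## 2. Proof of Theorem 1

The key fact is that differentiation commutes with $P_t$ on symmetric functions, whatever the drifts are.

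**Lemma 5.** If $f\in H^1(\mu)$ is symmetric, then $\partial_iP_tf=P_t\partial_if$ for all $i$ and $t$.

*Proof.* Let $s>0$, $R_s=(s-L)^{-1}$ and $u=R_sf$. The function $u$ is symmetric and satisfies
$$\Delta u=su-f+G,\qquad G=\nabla V\cdot\nabla u .$$
Since $\nabla V$ is bounded, elliptic regularity gives $u\in H^2_{\rm loc}$.

Call *chambers* the regions on which the order of the coordinates is fixed. On a chamber $\nabla V$ is constant, so $G$ is $H^1$ on its intersection with any ball. Two adjacent chambers are exchanged by a transposition that fixes their common wall pointwise. Since $G$ is symmetric, its two traces on that wall agree. Hence $G\in H^1_{\rm loc}(H)$, and $\partial_iG=\nabla V\cdot\nabla\partial_iu$ with no singular part.

Differentiating the equation shows that $w=\partial_iu-R_s\partial_if$ solves $(s-L)w=0$ weakly. It belongs to $L^2(\mu)\cap H^1_{\rm loc}$. Testing against $\zeta^2we^{-V}$, with $\zeta\in C_c^\infty(H)$, gives
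$$s\|\zeta w\|^2+\mathcal E(\zeta w)=\int w^2|\nabla\zeta|^2d\mu .$$
Letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$, we get $w=0$.

Thus $\partial_iR_sf=R_s\partial_if$. Iterate this identity, and use the strong limit $P_t=\lim_k(\frac ktR_{k/t})^k$ and the closedness of $\partial_i$. ∎

We need two more facts. Since $\sum_i\partial_if=0$ for functions on $H$,
$$|\nabla f|^2=\frac1n\sum_{i<j}(\partial_if-\partial_jf)^2 .\tag4$$
Next, let $\tau_{ij}=\inf\{t\ge0:X^i_t=X^j_t\}$. If $g$ has at most linear growth and is odd under the transposition $(ij)$, then
$$P_tg(x)=\mathbb E_x[g(X_t);\ \tau_{ij}>t].\tag5$$
Indeed, by weak uniqueness, the law of the process started on $\{x_i=x_j\}$ is invariant under $(ij)$. The strong Markov property at $\tau_{ij}$ then gives (5).

Let $O_{ij}\subset L^2(\mu)$ be the subspace of functions that are odd under $(ij)$. It is invariant under $P_t$. Odd $H^1$ functions have zero trace on $\{x_i=x_j\}$, so the bottom of the spectrum of $-L$ on $O_{ij}$ is $\lambda^D$. Since $\lambda\le\lambda^{\rm sym}$, it suffices to prove $\lambda^{\rm sym}\le\lambda^D\le\lambda$.

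**Proof that $\lambda^D\le\lambda$.** The symmetric functions form the subspace $\bigcap_{i<j} O_{ij}^\perp$. Its orthogonal complement is therefore the closed span of the $O_{ij}$. That span lies in the spectral subspace of $-L$ for $[\lambda^D,\infty)$.

If $f\in H^1(\mu)$ is symmetric, then $\partial_if-\partial_jf\in O_{ij}$. By (4) and Lemma 5,
$$\mathcal E(P_tf)=\frac1n\sum_{i<j}\|P_t(\partial_if-\partial_jf)\|^2\le e^{-2\lambda^Dt}\mathcal E(f).\tag6$$
So the spectral measure of $f$ does not charge $(0,\lambda^D)$. Such $f$ are dense among symmetric functions, and $\ker L$ consists of the constants. Hence $\lambda\ge\lambda^D$.

**Proof that $\lambda^{\rm sym}\le\lambda^D$.** Take $f=\frac12\sum_i(x_i-\bar x)^2$ and $\ell=x_2-x_1$. The identity in (6) becomes
$$\mathcal E(P_tf)=\tfrac{n-1}2\|P_t\ell\|^2.$$
Since $f$ is symmetric, it follows that $\|P_t\ell\|\le e^{-\lambda^{\rm sym}t}\|\ell\|$.

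Any $g\in O_{12}\cap C_c^\infty(H)$ satisfies $|g|\le C_g|\ell|$. The sign of $\ell(X_t)$ is constant before $\tau_{12}$, so (5) gives $|P_tg|\le C_g|P_t\ell|$. Thus the spectral measure of $g$ is supported in $[\lambda^{\rm sym},\infty)$. Such $g$ are dense in $O_{12}$, so $\lambda^D\ge\lambda^{\rm sym}$.

**Proof of (2).** Write a symmetric $f$ as a function of the spacings, and put $v_k=\partial f/\partial z_k$ and $v_0=v_n=0$. Then $|\nabla f|^2=\sum_k(v_k-v_{k-1})^2$. The exponential law of rate $\beta$ has Poincaré constant $4/\beta^2$. By tensorization,
$$\operatorname{Var}_\mu f\le4\int\sum_k\frac{v_k^2}{\beta_k^2}\,d\mu\le\frac4\kappa\,\mathcal E(f).$$
So $\lambda=\lambda^{\rm sym}\ge\kappa/4$. The test functions $\sum_kv_kz_k$, with constant $v_k$, give $\lambda\le\kappa$.

Finally, on $H$ we have $y_n=\sum_k\frac knz_k$ and $|\nabla y_n|^2=1-1/n$. Let $f=e^{ty_n}$ and let $t\uparrow t_*=\min_k n\beta_k/(2k)$. Then $\int f^2d\mu\to\infty$, while $\int f\,d\mu$ stays bounded. Hence
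$$\lambda\le t_*^2\Big(1-\frac1n\Big)\le\frac{n\beta_{n-1}^2}{4(n-1)}.$$
Here $\beta_{n-1}=a_n$. Using $-y_1$ in place of $y_n$ gives the bound with $a_1$. ∎

## 3. Proof of Theorem 2

Suppose that $\psi>0$ on $D$ has a locally Lipschitz gradient and satisfies $-L\psi\ge\lambda_0\psi$ a.e. For $h\in C_c^\infty(D)$,
$$\mathcal E(h)\ge\int\nabla\psi\cdot\nabla\Big(\frac{h^2}\psi\Big)d\mu=\int\frac{-L\psi}\psi\,h^2d\mu\ge\lambda_0\|h\|^2 .\tag7$$
By Theorem 1, this implies $\lambda\ge\lambda_0$.

Put $\theta=\delta/4$ and choose
$$\psi(x)=\int_{x_1}^{x_2}w(s)\,ds,\qquad w(s)=\exp\Big(\theta\sum_{l=1}^n|x_l-s|\Big).$$
This function is translation invariant and positive on $D$. Its partial derivatives
$$\partial_l\psi=\theta\int_{x_1}^{x_2}\operatorname{sgn}(x_l-s)\,w(s)\,ds+\mathbf 1_{l=2}\,w(x_2)-\mathbf 1_{l=1}\,w(x_1)\tag8$$
are locally Lipschitz.

Work inside a chamber where $x_1=y_i$ and $x_2=y_j$, with $i<j$. Set
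$$w_k=w(y_k),\qquad I_k=\int_{y_k}^{y_{k+1}}w(s)\,ds,\qquad s_k=\theta(2k-n).$$
On $(y_k,y_{k+1})$ we have $w'=s_kw$. Therefore
$$w_{k+1}-w_k=s_kI_k,\qquad \psi=\sum_{k=i}^{j-1}I_k .\tag9$$

Differentiating (8), we find that $\partial_l^2\psi-\theta^2\psi$ equals

* $s_jw_j$ if $l=2$;
* $-s_{i-1}w_i$ if $l=1$;
* $2\theta w_k=(s_k-s_{k-1})w_k$ if $x_l=y_k$ with $i<k<j$;
* $0$ otherwise.

Summing over $l$, and using (8) again for the drift term,
$$\Delta\psi=\sum_{k=i}^{j-1}\big(n\theta^2I_k+s_{k+1}w_{k+1}-s_{k-1}w_k\big),$$
$$\nabla V\cdot\nabla\psi=\sum_{k=i}^{j-1}\big(2\theta\beta_kI_k+a_{k+1}w_{k+1}-a_kw_k\big).$$

Write $a_k=s_k+s_{k-1}+\tilde a_k$. The sequence $s_k+s_{k-1}$ has increments $4\theta=\delta$ and sum zero. Hence $(\tilde a_k)$ is nondecreasing with sum zero. Also
$$\beta_k=2\theta k(n-k)+\tilde\beta_k,\qquad \tilde\beta_k=-\sum_{l\le k}\tilde a_l=\sum_{l>k}\tilde a_l .$$
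By (9) and the identity $4\theta^2k(n-k)+s_k^2=\theta^2n^2$,
$$-L\psi=\theta^2n(n-1)\,\psi+\sum_{k=i}^{j-1}\big(2\theta\tilde\beta_kI_k+\tilde a_{k+1}w_{k+1}-\tilde a_kw_k\big).$$

Since $\tilde a_{k+1}\ge\tilde a_k$, (9) shows that the $k$-th summand is at least
$$\theta\,\big(2\tilde\beta_k+(2k-n)\tilde a_k\big)I_k .$$
Monotonicity gives $\tilde\beta_k\ge-k\tilde a_k$ and $\tilde\beta_k\ge(n-k)\tilde a_k$. Adding these two inequalities shows that the summand is nonnegative. By (7),
$$\lambda\ge\theta^2n(n-1)=\delta^2n(n-1)/16 .$$

If all increments equal $\delta$, then $a_n=\delta(n-1)/2$, and (2) gives the reverse inequality. For $\alpha$-convex $A$ we can take $\delta=\alpha/n$. For the quadratic flux all increments equal $\alpha/n$. ∎

**Example (the Atlas model).** Give the lowest particle drift $\gamma>0$ and the others no drift. After centring, $a_2=\dots=a_n=\gamma/n>a_1$. Take
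$$\psi=e^{\eta(x_2-\bar x)}-e^{\eta(x_1-\bar x)},\qquad \eta=\frac{\gamma}{2(n-1)}.$$
On $D$ we have $\partial_2V=\gamma/n\ge\partial_1V$, so $-L\psi\ge\big(\eta\gamma/n-\eta^2(1-1/n)\big)\psi$. Combining (7) with (2) gives the exact gap
$$\lambda=\frac{\gamma^2}{4n(n-1)}.$$
The bound of [IPS] is of order $\gamma^2n^{-4}$ in this case.

## 4. Proof of Theorem 3

Put $\phi=-A$ and $Q=F^{-1}$. Then $\beta_k=n\phi(k/n)$, $Q'=1/\phi$ and $Q(1/2)=0$. Write $\rho=e^{-U}$, so that $U'=A'(F)$.

**The bound for every $n$.** We have $\beta_k\ge c_A\min(k,n-k)$. Hardy's inequality states that
$$\sum_{k=1}^N\frac{v_k^2}{k^2}\le4\sum_{k=1}^N(v_k-v_{k-1})^2\qquad\text{when }v_0=0.$$
Apply it from each end of $\{0,\dots,n\}$, splitting at $\lfloor n/2\rfloor$. This gives $\kappa\ge c_A^2/4$, and so $\lambda_n\ge c_A^2/16$.

Under (H), $c_A>0$. If (H) fails, then $A'(0)=0$ or $A'(1)=0$, and (2) gives $\lambda_n\to0$.

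**The upper limit.** Take a nonconstant $g\in C_c^\infty(\mathbb R)$, and let $G=g\circ Q\in C_c^1(0,1)$. Put
$$g_k=G(k/n)-\frac1n\sum_{l=1}^nG(l/n),\qquad v_k=-\sum_{l\le k}g_l .$$
Summation by parts, the Cauchy–Schwarz inequality and the definition of $\kappa$ give
$$\sum_{k=1}^n g_k^2=\sum_{k=1}^{n-1}v_k(g_{k+1}-g_k)\le\Big(\frac1\kappa\sum_k g_k^2\Big)^{1/2}\Big(\sum_k\beta_k^2(g_{k+1}-g_k)^2\Big)^{1/2}.$$
By convergence of Riemann sums,
$$\lambda_n\le\kappa\le\frac{\sum_k\beta_k^2(g_{k+1}-g_k)^2}{\sum_k g_k^2}\longrightarrow\frac{\int_0^1\phi^2G'^2}{\operatorname{Var}_{[0,1]}G}=\frac{\int g'^2\rho}{\operatorname{Var}_\rho g}.$$
Thus $\limsup_n\lambda_n\le\lambda_\infty$.

**The lower limit.** By Theorem 1, we can choose $h=h_n\in C_c^\infty(D)$ with $\|h\|=1$ and $\mathcal E(h)\le\lambda_n+1/n$. These energies are bounded in $n$. Let $\nu_n=h^2\mu_n$, a probability measure.

*Step 1: under $\nu_n$, the configuration is close to the profile.* Fix $0<u<v<1$. Let $J=\{k:\lceil nu\rceil\le k<\lceil nv\rceil\}$ and
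$$Z=\sum_{k\in J}z_k=y_{\lceil nv\rceil}-y_{\lceil nu\rceil},\qquad t_n=\sum_{k\in J}\frac1{\beta_k}\longrightarrow Q(v)-Q(u).$$
On each chamber, use the spacings as coordinates. Let $\Gamma$ have bounded support and be smooth on each closed chamber. Integration by parts gives
$$\int\Big(z_k-\frac1{\beta_k}\Big)\Gamma\,d\mu=\int\frac{z_k}{\beta_k}\,\partial_{z_k}\Gamma\,d\mu ,$$
since the factor $z_k$ removes the boundary term.

Take $\Gamma=\Theta(Z)h^2$ with $\Theta(Z)=(Z-t_n)/(1+Z^2)$, and sum over $k\in J$. We use three bounds, with constants independent of $n$:

* $\beta_k\ge cn$ for $k\in J$;
* $Z|\Theta(Z)|+Z|\Theta'(Z)|\le C$;
* $|\partial_{z_k}h|=|\sum_{l>k}\partial_{y_l}h|\le\sqrt n\,|\nabla h|$.

They yield
$$\int\frac{(Z-t_n)^2}{1+Z^2}\,d\nu_n\le\frac Cn\int\big(h^2+\sqrt n\,|h||\nabla h|\big)d\mu\le\frac{C'}{\sqrt n}.$$
Hence $y_{\lceil nv\rceil}-y_{\lceil nu\rceil}\to Q(v)-Q(u)$ in $\nu_n$-probability.

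For $n\ge4$, let $\hat x$ be the $\lfloor n/2\rfloor$-th smallest of $x_3,\dots,x_n$. Its rank among all $n$ particles is $n/2+O(1)$. Compare it with the quantiles of order $1/2\pm\varepsilon$ and let $\varepsilon\downarrow0$. This shows that $y_{\lceil nu\rceil}-\hat x\to Q(u)$ in $\nu_n$-probability, for every $u\in(0,1)$. By monotonicity, using a finite grid of values of $u$,
$$\sup_s\Big|\tfrac1n\#\{i:x_i\le s\}-F(s-\hat x)\Big|\longrightarrow0\quad\text{in $\nu_n$-probability}.$$
Now $a_k$ is the average of $A'$ over $[(k-1)/n,k/n]$, and $A'$ is bounded and uniformly continuous. Therefore
$$\varepsilon_n(x):=\max_{i=1,2}\big|\partial_iV(x)-U'(x_i-\hat x)\big|\qquad\text{satisfies}\qquad\int\varepsilon_n^2\,d\nu_n\to0.\tag{10}$$

*Step 2: comparison with two independent particles.* Represent configurations modulo translation by setting $x_n=0$. Then $\mu\propto e^{-V}dx_1\cdots dx_{n-1}$. Fix $x_3,\dots,x_{n-1}$, which fixes $\hat x$. Put
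$$V_0=U(x_1-\hat x)+U(x_2-\hat x),\qquad \nabla'=(\partial_1,\partial_2).$$
By tensorization, the product measure $e^{-V_0}dx_1dx_2$ has spectral gap $\lambda_\infty$.

The function $he^{(V_0-V)/2}$ is Lipschitz with compact support in $\{x_1<x_2\}$. Its odd extension across the diagonal has mean zero for this product measure. The Poincaré inequality for that extension reads
$$\lambda_\infty\iint h^2e^{-V}dx_1dx_2\le\iint\Big|\nabla'h+\frac h2\nabla'(V_0-V)\Big|^2e^{-V}dx_1dx_2 .$$
Integrate over the remaining variables and apply Minkowski's inequality:
$$\sqrt{\lambda_\infty}\le\sqrt{\lambda_n+1/n}+\Big(\int\varepsilon_n^2\,d\nu_n\Big)^{1/2}.$$
By (10), $\liminf_n\lambda_n\ge\lambda_\infty$. ∎

## 5. Proof of Theorem 4

By Lemma 5 and (5), the gradient of $P_tf$ for symmetric $f$ is controlled by the meeting times of pairs of particles. We first bound these times from an arbitrary starting point.

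### 5.1 Two particles meet quickly

Let $r(x)=|x_1|+|x_2|+\frac1n\sum_j|x_j|$.

**Lemma 6.** Under (H), there are $C_0,\gamma>0$, depending only on $A$, such that for all $n$, $x\in\mathbb R^n$ and $t\ge0$,
$$\mathbb P_x(\tau_{12}>t)\le C_0\,e^{C_0r(x)-\gamma t}.$$

*Proof.* By symmetry we may assume $x_1<x_2$. Write $V_i=\partial_iV$ and $S=\|A'\|_\infty$. Then $|V_i|\le S$ and $\sum_iV_i=0$.

By (H), we can choose $0<b\le S$ and $0<\eta\le b/(54S)$ such that
$$A'\le-b\ \text{ on }[0,\eta],\qquad A'\ge b\ \text{ on }[1-\eta,1].$$
Set
$$N=\frac{24S}{c_A\eta^2},\qquad R=\frac{4(4+N)}b,\qquad\omega(s)=\sqrt{R^2+s^2}.$$
With $v^j=(x_1-x_j,\,x_2-x_j)\in\mathbb R^2$, define
$$M=\frac1{2n^2}\sum_{i,j}\omega(x_i-x_j),\qquad T=\frac1n\sum_j\sqrt{R^2+|v^j|^2}.$$
The function $v\mapsto\sqrt{R^2+|v|^2}$ is 1-Lipschitz, and its Hessian is at most $1/R$. Hence
$$|\nabla M|\le1,\qquad|\nabla T|\le2,\qquad\Delta(T+NM)\le\frac{4+N}R=\frac b4 .\tag{11}$$

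In what follows the coordinates of $x$ are distinct. Call $x$ *clustered* if, for some $p\in\mathbb R$, fewer than $\eta n$ particles lie outside $[p-R,p+R]$.

*The drift of $M$.* We have $\partial_iM=g(x_i)$, where $g(s)=n^{-2}\sum_j\omega'(s-x_j)$ is increasing. Also $\beta_k\ge c_Ak(n-k)/n$. Summing by parts twice, and then using that $\omega'$ is odd,
$$\begin{aligned}\nabla V\cdot\nabla M&=\sum_k\beta_k\big(g(y_{k+1})-g(y_k)\big)\\
&\ge\frac{c_A}n\sum_k(2k-n-1)\,g(y_k)=\frac{c_A}{n^3}\sum_{j,k}(k-j)\,\omega'(y_k-y_j).\end{aligned}$$
Every term of the last sum is nonnegative.

Suppose $x$ is not clustered. Then, for each $j$, at least $\eta n$ indices $k$ satisfy $|y_k-y_j|>R$. For these indices $|\omega'(y_k-y_j)|\ge1/\sqrt2$, and the sum of $|k-j|$ over them is at least $(\eta n)^2/4$. So $\nabla V\cdot\nabla M\ge c_A\eta^2/6$. In summary,
$$N\,\nabla V\cdot\nabla M\ge0\ \text{ always},\qquad N\,\nabla V\cdot\nabla M\ge4S\ \text{ if $x$ is not clustered}.\tag{12}$$

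*The drift of $T$.* Let $e^j=v^j/\sqrt{R^2+|v^j|^2}$. The vectors $(V_1-V_j,V_2-V_j)$ have norm at most $3S$, so
$$\nabla V\cdot\nabla T=\frac1n\sum_j(V_1-V_j,\,V_2-V_j)\cdot e^j\ge-3S .\tag{13}$$

Now suppose that $x$ is clustered around $p$ and that $x_2-x_1\ge R/\eta$. Put $v=(x_1-p,\,x_2-p)$ and $e=(e_1,e_2)=v/|v|$. Note that $|v|\ge R/(\sqrt2\,\eta)$.

If $|x_j-p|\le R$, the vectors $(R,v^j)$ and $(0,v)$ of $\mathbb R^3$ differ by at most $\sqrt3R$. Normalizing both gives $|e^j-e|\le2\sqrt3R/|v|\le5\eta$. For the other indices, of which there are fewer than $\eta n$, we have $|e^j-e|\le2$. Thus $\frac1n\sum_j|e^j-e|\le7\eta$. Since $\sum_jV_j=0$,
$$\nabla V\cdot\nabla T\ge V_1e_1+V_2e_2-21S\eta .$$

For $i=1,2$ there are three cases.

* If $x_i>p+R$, its rank $k$ satisfies $k-1>(1-\eta)n$. Then $V_i\ge b$ and $e_i>0$.
* If $x_i<p-R$, its rank is less than $\eta n$. Then $V_i\le-b$ and $e_i<0$.
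* Otherwise $|e_i|\le\sqrt2\,\eta$.

In each case $V_ie_i\ge b|e_i|-3S\eta$. Since $|e_1|+|e_2|\ge1$,
$$\nabla V\cdot\nabla T\ge b-27S\eta\ge b/2 .\tag{14}$$

*Conclusion.* By (11)–(14),
$$L(T+NM)\le-\frac b4\ \text{ if }x_2-x_1\ge\frac R\eta,\qquad L(T+NM)\le3S+\frac b4\ \text{ always}.$$
Define a bounded function $\chi$ on $[0,\infty)$ by $\chi(0)=0$ and $\chi'(s)=2\big(e^{S(R/\eta-s)}-1\big)_+$. Then
$$L[\chi(x_2-x_1)]\le2\chi''+2S\chi'=-4S\,\mathbf 1_{\{x_2-x_1<R/\eta\}}.$$
Let $\Phi=T+NM+\chi(x_2-x_1)$. On $\{x_1<x_2\}$ it has a Lipschitz gradient and satisfies
$$L\Phi\le-\frac b4\ \text{ a.e.},\qquad|\nabla\Phi|\le C_1,\qquad0\le\Phi\le C_1(1+r(x)),$$
where $C_1$ depends only on $A$.

Take $\varepsilon=b/(8C_1^2)$ and $\gamma=\varepsilon b/8$. Then $Le^{\varepsilon\Phi}\le-\gamma e^{\varepsilon\Phi}$. By the Itô–Krylov formula, $e^{\varepsilon\Phi(X_t)+\gamma t}$ stopped at $\tau_{12}$ is a nonnegative supermartingale. Hence $\mathbb P_x(\tau_{12}>t)\le e^{\varepsilon\Phi(x)-\gamma t}$. ∎

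### 5.2 A gradient estimate

Let $f=\Psi\circ\pi$, where $\Psi$ is 1-Lipschitz for $W_1$. Then $f$ is symmetric, translation invariant and Lipschitz, and $|\partial_if-\partial_jf|\le2/n$. By Lemma 5 and (5),
$$|(\partial_i-\partial_j)P_sf(x)|\le\frac2n\,\mathbb P_x(\tau_{ij}>s)\qquad\text{for a.e. }x.$$
Let $\xi$ be an exchangeable random vector whose projection on $H$ has a density. Using (4) and then Lemma 6,
$$\mathbb E|\nabla P_sf(\xi)|^2\le\frac2n\,\mathbb E\big[\mathbb P_\xi(\tau_{12}>s)\big]\le\frac2n\Big(C_0e^{-\gamma s/2}+\mathbb P\Big(r(\xi)>\frac{\gamma s}{2C_0}\Big)\Big).\tag{15}$$

### 5.3 Proof of (a)

Let $\xi_s=(\xi_s^1,\dots,\xi_s^n)$ consist of independent solutions of (3).

We use the contraction theorem of Jourdain and Reygner [JR], which needs no convexity. It states that the $W_q$ distance between the laws of two solutions of (3), started from laws with finite $q$-th moments, is nonincreasing in time. Take the second solution to be stationary, with density $\rho$. Under (H), $\rho$ has exponential tails. Therefore
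$$\sup_{s\ge0}\ \mathbb E|\xi_s^1|^q<\infty.\tag{16}$$
By (15) and Markov's inequality, for $0<s<t$,
$$\mathbb E|\nabla P_{t-s}f(\xi_s)|^2\le\frac Cn(1+t-s)^{-q}.\tag{17}$$

Let $d_s^i=\partial_iV(\xi_s)-A'(F_s(\xi^i_s))$, and let $K$ be the Lipschitz constant of $A'$. For $s>0$, the variables $u_i=F_s(\xi_s^i)$ are independent and uniform on $[0,1]$. If $k_i$ is the rank of $\xi_s^i$, then
$$|d_s^i|\le K\big(|k_i/n-u_i|+1/n\big).$$
Given $u_i$, the variable $k_i-1$ is binomial with parameters $(n-1,u_i)$. So $\mathbb E|d^i_s|^2\le CK^2/n$, and
$$\mathbb E|d_s|^2\le CK^2 .\tag{18}$$

Apply the Itô–Krylov formula to $s\mapsto P_{t-s}f(\xi_s)$. This is justified as follows. Since the drift is bounded, interior parabolic regularity puts $(s,x)\mapsto P_{t-s}f(x)$ in $W^{1,2}_{p,\rm loc}$ on $0<s<t$, for every finite $p$. Its spatial gradient is bounded, by Lemma 5. It is uniformly continuous in $s$ on $[0,t]$, because $f$ is Lipschitz. Taking expectations gives
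$$\mathbb Ef(\xi_t)-\mathbb Ef(X_t)=\int_0^t\mathbb E\big[d_s\cdot\nabla P_{t-s}f(\xi_s)\big]\,ds .$$
By (17), (18) and the assumption $q>2$,
$$|\mathbb Ef(\xi_t)-\mathbb Ef(X_t)|\le\frac C{\sqrt n}\int_0^\infty(1+s)^{-q/2}ds\le\frac{C'}{\sqrt n}.\tag{19}$$

Now choose $\Psi=W_1(\cdot,m_t)$. On the line, $W_1$ is the $L^1$ distance between distribution functions. The $\xi_t^i$ are independent and centred, so
$$\mathbb Ef(\xi_t)\le\frac1{\sqrt n}\int\sqrt{F_t(1-F_t)}\,dx+\mathbb E|\bar\xi_t|\le\frac C{\sqrt n},$$
uniformly in $t$, by (16). Together with (19), this proves (a). ∎

### 5.4 Proof of (b)

Let $X'\sim\mu_n$ be independent of $X_0$. On $H$, the coordinate $x_1$ is 1-Lipschitz and has $\mu_n$-mean zero. A Poincaré inequality implies exponential integrability of centred 1-Lipschitz functions, with constants that depend only on the gap [GM]. By Theorem 3, $X'_1$ therefore has an exponential moment bounded uniformly in $n$.

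For $0<u\le1$, let $\xi^u=(1-u)X_0+uX'$. This vector is exchangeable, and its projection on $H$ has a density. By convexity, $\mathbb Ee^{\varepsilon r(\xi^u)}\le C$ for some $\varepsilon>0$, uniformly in $u$ and $n$. So (15) gives
$$\mathbb E|\nabla P_tf(\xi^u)|^2\le Cn^{-1}e^{-2ct}.$$
Also $\mathbb E|X_0-X'|^2\le Cn$. By stationarity of $\mu_n$ and the Cauchy–Schwarz inequality,
$$\begin{aligned}\Big|\mathbb Ef(X_t)-\int f\,d\mu_n\Big|&=\big|\mathbb E[P_tf(X_0)-P_tf(X')]\big|\\&\le\int_0^1\mathbb E\big[|X_0-X'|\,|\nabla P_tf(\xi^u)|\big]\,du\le Ce^{-ct}.\qquad∎\end{aligned}$$
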